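\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}
\newenvironment{subproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bp}{\mathbf p}
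\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\zero}{\mathbf 0}
\newcommand{\VWMA}{\mathrm{VWMA}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Covol}{Covol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Extremality without flags]{Extremality without flags: a short proof that
weakly quasi-decaying measures inherit Diophantine exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Fishman, Simmons, and Urba\'nski proved that a weakly quasi-decaying measure on
an affine subspace of the Pl\"ucker space of matrices inherits the exponent of
irrationality and the strong extremality of that subspace. We give a short,
self-contained proof of their theorem. The usual induction over flags of rational
subspaces is replaced by one gap in the successive minima of a lattice and one union
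bound over dyadic scales. No nondivergence estimate and no form of the doubling
condition is used. The same proof shows that the exponent of multiplicative
irrationality is inherited, which their paper left open.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of metric Diophantine approximation is which measures give full mass
to points that are no better approximable than they have to be. This note gives a
short proof of a very general answer, due to T.~Das, L.~Fishman, D.~Simmons, and
M.~Urba\'nski \cite{DFSU}, whom we abbreviate ``DFSU''.

Fix $M,N\in\N$, and let $\cM$ be the space of real $M\times N$ matrices. Write
$\langle\theta\rangle$ for the distance from $\theta\in\R$ to $\Z$, and for
$\bq\in\Z^N$ put $|\bq|=\max_j|q_j|$ and $\Pi(\bq)=\prod_j\max(|q_j|,1)$. The
\emph{exponent of irrationality} $\omega(\bA)$ and the \emph{exponent of
multiplicative irrationality} $\omega_\times(\bA)$ of $\bA\in\cM$ are the suprema of
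those $w$ for which
\[
\max_{1\le i\le M}\langle(\bA\bq)_i\rangle\le|\bq|^{-w},
\qquad\text{respectively}\qquad
\prod_{i=1}^M\langle(\bA\bq)_i\rangle\le\Pi(\bq)^{-w},
\]
has infinitely many solutions $\bq\in\Z^N\setminus\{\zero\}$. These are the exponents
that \cite{DFSU} writes as upper limits. The matrices with $\omega_\times(\bA)>1$ are
called \emph{very well multiplicatively approximable}. They form a Lebesgue nullset,
denoted $\VWMA$, and a measure $\mu$ on $\cM$ is \emph{strongly extremal} if
$\mu(\VWMA)=0$.

D.~Y.~Kleinbock and G.~A.~Margulis \cite{KM} settled Sprind\v zuk's conjecture by
showing that the volume on a nondegenerate manifold is strongly extremal. Kleinbock,
E.~Lindenstrauss, and B.~Weiss \cite{KLW} extended this to friendly measures, and
Kleinbock, Margulis, and J.~Wang \cite{KMW} to matrices. Kleinbock \cite{K03,K08}
showed that strong extremality and the exponent $\omega$ pass from an affine subspace
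to its nondegenerate submanifolds. DFSU obtained such conclusions from a much weaker
hypothesis, weak quasi-decay, which we recall below.

\medskip
\noindent{\bf Notation.} We put $n=M+N$, and use the following conventions.

\begin{convention}
Measures are Borel and locally finite. For a set $S$ not known to be Borel, $\mu(S)$
is its outer measure. Balls $B(x,\rho)$ are closed, and
$\|f\|_{\mu,D}=\sup\{|f(y)|:y\in D\cap\Supp(\mu)\}$.
\end{convention}

\begin{convention}
On vectors, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the Euclidean norm. We
write $a\wedge b$ and $a\vee b$ for the minimum and maximum of two numbers, and
$a\lesssim b$ if $a$ is at most a constant multiple of $b$. The proof of a claim ends
with $\triangleleft$.
\end{convention}

\subsection{Weak quasi-decay}
Let $\cA$ be a finite-dimensional real affine space, with the distance given by any
norm. For an affine hyperplane $\cL\subset\cA$, let $d_\cL$ denote the distance to
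$\cL$.

\begin{definition}[{\cite[Definition 1.2]{DFSU}}]\label{defQD}
A measure $\mu$ on $\cA$ is \emph{weakly quasi-decaying} if $\mu$-almost all of $\cA$
is covered by countably many Borel sets $E$ with the following property. For
$\mu$-a.e.\ $x\in E$ and every $\gamma>0$, there are $C,\alpha>0$ such that
\begin{equation}\label{QD}
\mu\big(\{y\in D\cap E: d_\cL(y)\le\beta\|d_\cL\|_{\mu,D}\}\big)\le C\beta^\alpha\mu(D)
\end{equation}
for every ball $D=B(x,\rho)$ with $0<\rho\le1$, every $0<\beta\le\rho^\gamma$, and
every affine hyperplane $\cL$.
\end{definition}

\subsection{Diophantine properties of weakly quasi-decaying measures}
The \emph{Pl\"ucker embedding} sends $\bA\in\cM$ to the list of all its minors of
order at least $1$, with any fixed choice of signs. Let $\cE$ be the vector space of
such lists. We identify $\cM$ with its image in $\cE$. This image is closed, being a
graph over the minors of order $1$.

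\begin{theorem}[Proven in Section \ref{secexponents}]\label{thmmain}
Let $\cA\subset\cE$ be an affine subspace, and let $\mu$ be a nonzero measure on
$\cM\cap\cA$ that is weakly quasi-decaying as a measure on $\cA$. Then $\mu$-a.e.\
$\bA$ satisfies
\begin{align}
\omega(\bA)&=\inf\{\omega(\bB):\bB\in\cM\cap\cA\},\label{ordinary}\\
\omega_\times(\bA)&=\inf\{\omega_\times(\bB):\bB\in\cM\cap\cA\}.\label{multiplicative}
\end{align}
In particular, $\mu$ is strongly extremal exactly when $\cM\cap\cA\not\subset\VWMA$.
\end{theorem}

Formula \eqref{ordinary} and the last assertion make up the main theorem of DFSU
\cite[Theorem 1.9]{DFSU}. They remark after its statement that
\eqref{multiplicative} seems hard to prove. Here it comes from the same argument as
\eqref{ordinary}. Taking $\cA=\cE$ gives:

\begin{corollary}[{\cite[Theorem 1.7]{DFSU}}]
A measure on $\cM$ that is weakly quasi-decaying as a measure on $\cE$ is strongly
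extremal.
\end{corollary}

When $M=1$ or $N=1$ we have $\cE=\cM$, and the corollary contains the conjecture of
\cite[\S10.5]{KLW} that nonplanar decaying measures are strongly extremal.

We deduce Theorem \ref{thmmain} from a comparison of lattices. For $\bA\in\cM$ and
$\bt\in\R^n$ let
\[
u_\bA=\begin{bmatrix}I_M&\bA\\0&I_N\end{bmatrix},\qquad
g_\bt=\diag(e^{t_1},\dots,e^{t_n}),
\]
and let $\lambda_1(\Lambda)$ be the length of a shortest nonzero vector of a lattice
$\Lambda$.

\begin{theorem}[Proven in Section \ref{seccomparison}]\label{thmcomparison}
Let $\cA$ and $\mu$ be as in Theorem \ref{thmmain}. For $\mu$-a.e.\ $\bA$, every
$\bB\in\cM\cap\cA$, and every $\epsilon>0$, there is $C>0$ such that
\begin{equation}\label{comparison}
\lambda_1(g_\bt u_\bB\Z^n)\le Ce^{\epsilon|\bt|}\lambda_1(g_\bt u_\bA\Z^n)
\qquad\text{for all }\bt\in\R^n.
\end{equation}
\end{theorem}

Taking logarithms in \eqref{comparison} also gives the dynamical version of their
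theorem that DFSU prove in \cite[\S4]{DFSU}, for an arbitrary set of parameters $\bt$.

Historical note: for measures satisfying a condition of friendliness type,
\eqref{ordinary} was found independently by Aka, Breuillard, Rosenzweig, and de
Saxc\'e \cite{ABRS}. Y.~Zhang \cite{Zhang} proved that $\omega_\times$ passes from a
hyperplane to its nondegenerate submanifolds. We do not know of an earlier proof of
\eqref{multiplicative} in general.

\subsection{Comparison with earlier proofs}
The earlier results rest on the quantitative nondivergence estimate of \cite{KM}. Its
proof builds a flag of rational subspaces by induction, passing to smaller balls at
each step. N.~de Saxc\'e \cite{deSaxce} has given another proof of that estimate,
using Harder--Narasimhan filtrations. In its standard form \cite[Theorem 2.2]{K08}
the estimate assumes a doubling measure and decay on every ball, so it does not apply
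under Definition \ref{defQD}. DFSU therefore rework the induction. They construct a
concave weight function and a tree of balls labeled by flags, and they control the
mass of the tree by a substitute for the doubling condition.

The proof below has no induction and follows a single subspace. If \eqref{comparison}
fails badly at $\bt$, then the successive minima of $g_\bt u_\bA\Z^n$ have a large
gap. The subspace $V$ below the gap has covolume smaller, by a large factor $K$, than
every other rational subspace of its dimension. Shrink a ball around $\bA$ until the
supremum of the covolume of $V$ on the ball is at most $K$ times its value at $\bA$.
Then $V$ has a smaller supremum on this ball than any of its competitors, so
\emph{the ball determines $V$}. On the preceding ball, $\bA$ lies in a thin sublevel
set of the covolume of $V$. Thus each ball contributes a bounded number of hyperplane
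neighborhoods, and it remains to add up their measures over $O(|\bt|)$ scales.

This observation, Lemma \ref{lemcover}, is what we believe to be new. It yields a
weaker measure bound than that of \cite{KM}, in part because of the sum over scales,
but the loss has no effect on exponents. The other ingredients have the following
sources.
\begin{itemize}
\item That a gap in the successive minima isolates one sublattice is classical. It
appears in Mahler's theory of compound bodies, as used in the proof of the Subspace
Theorem \cite{Schmidt}, and in related forms in \cite{Grayson,EMM}.
\item Stopping when the supremum of a covolume crosses a threshold is part of the
method of \cite{KM}. There the threshold is fixed in advance, whereas ours depends on
the point.
\item Summing over nets at all scales, with one hyperplane for each ball, is the
scheme of Pollington and Velani \cite{PV}. It is used in \cite[\S2]{DFSU} to prove
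extremality under the stronger hypothesis of quasi-decay.
\item From \cite[\S4]{DFSU} we take the two elementary facts in Lemma \ref{lemcovol},
and the use of the second to meet the restriction $\beta\le\rho^\gamma$.
\item Section \ref{secexponents} is a form of the correspondence of \cite{Dani,KM}.
The device of modifying a multiplicative approximant before applying it comes from
\cite{KMW}.
\end{itemize}
Besides the Borel--Cantelli lemma, the only results we quote in the proofs are
Dirichlet's theorem and Minkowski's second theorem.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{secexponents} derives Theorem
\ref{thmmain} from Theorem \ref{thmcomparison}. Section \ref{seccomparison}, which can
be read first, proves Theorem \ref{thmcomparison}.

\section{Proof of Theorem \ref{thmmain} (Comparison of lattices $\Rightarrow$
Inheritance of exponents)}\label{secexponents}

The last assertion of Theorem \ref{thmmain} follows from \eqref{multiplicative} and
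the fact that $\mu\ne0$. Since $\mu$-a.e.\ $\bA$ belongs to $\cM\cap\cA$, Theorem
\ref{thmcomparison} reduces \eqref{ordinary} and \eqref{multiplicative} to the next
statement.

\begin{proposition}
Let $\bA,\bB\in\cM$, and suppose that for every $\epsilon>0$ there is $C>0$ for which
\eqref{comparison} holds. Then $\omega(\bA)\le\omega(\bB)$ and
$\omega_\times(\bA)\le\omega_\times(\bB)$.
\end{proposition}

\begin{proof}
Fix $w>0$ and $\delta>0$ with $2\delta<w\wedge(1/M)$.

\begin{claim}\label{claimbox}
Let $Q$ be sufficiently large, and let $a_1,\dots,a_M\in[Q^{-w},Q^{-2\delta}]$ and
$b_1,\dots,b_N\in[1,Q^2]$. Suppose that some $\bq\in\Z^N\setminus\{\zero\}$ satisfies
$\langle(\bA\bq)_i\rangle\le a_i$ and $|q_j|\le b_j$ for all $i,j$. Then some
$\bq'\in\Z^N\setminus\{\zero\}$ satisfies $\langle(\bB\bq')_i\rangle\le Q^\delta a_i$
and $|q'_j|\le Q^\delta b_j$ for all $i,j$.
\end{claim}

\begin{subproof}
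Put $\bt=-(\log a_1,\dots,\log a_M,\log b_1,\dots,\log b_N)$, so that
$|\bt|\le(w\vee2)\log Q$. The hypothesis gives
$\lambda_1(g_\bt u_\bA\Z^n)\le\sqrt n$. Applying \eqref{comparison} with
$\epsilon=\delta/(2(w\vee2))$, we get
$\lambda_1(g_\bt u_\bB\Z^n)\le C\sqrt n\,Q^{\delta/2}\le Q^\delta$. So there is a
nonzero $(\bp',\bq')\in\Z^M\times\Z^N$ with $|(\bB\bq'+\bp')_i|\le Q^\delta a_i$ and
$|q_j'|\le Q^\delta b_j$. As $Q^\delta a_i<1$, the equality $\bq'=\zero$ would force
$\bp'=\zero$.
\end{subproof}

Suppose that $w<\omega(\bA)$. There are $\bq$ with $Q=|\bq|$ arbitrarily large and
$\max_i\langle(\bA\bq)_i\rangle\le Q^{-w}$. The claim, with $a_i=Q^{-w}$ and $b_j=Q$,
gives $\bq'\neq\zero$ with
\[
\max_i\langle(\bB\bq')_i\rangle\le Q^{-w+\delta},\qquad|\bq'|\le Q^{1+\delta}.
\]
If infinitely many distinct $\bq'$ arise, then $\omega(\bB)\ge(w-\delta)/(1+\delta)$.
Otherwise one of them has error zero, and its multiples show that
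$\omega(\bB)=\infty$. Letting $\delta\to0$ and $w\to\omega(\bA)$ gives
$\omega(\bB)\ge\omega(\bA)$.

Suppose instead that $w<\omega_\times(\bA)$. There are $\bq$ with $Q=\Pi(\bq)$
arbitrarily large and $\prod_i\langle(\bA\bq)_i\rangle\le Q^{-w}$. The numbers
$\theta_i=\langle(\bA\bq)_i\rangle\vee Q^{-w}$ are at most $1$, so they too satisfy
$\prod_i\theta_i\le Q^{-w}$. Dirichlet's theorem says that for
$\mathbf x\in\R^M$ and $T>1$ there is an integer $1\le m\le T^M$ with
$\max_i\langle mx_i\rangle\le1/T$. Apply it to $\mathbf x=\bA\bq$ and
$T=Q^{2\delta}$. Since $\langle mx_i\rangle\le m\langle x_i\rangle$, the vector $m\bq$
satisfies the hypothesis of Claim \ref{claimbox} with
\[
a_i=Q^{-2\delta}\wedge(Q^{2M\delta}\theta_i),\qquad b_j=Q^{2M\delta}(|q_j|\vee1).
\]
We obtain $\bq'\ne\zero$ with
\[
\prod_i\langle(\bB\bq')_i\rangle\le Q^{-w+M(2M+1)\delta},\qquad
\Pi(\bq')\le Q^{1+N(2M+1)\delta}.
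\]
As before, letting $\delta\to0$ and $w\to\omega_\times(\bA)$ gives
$\omega_\times(\bB)\ge\omega_\times(\bA)$.
\end{proof}

\section{Proof of Theorem \ref{thmcomparison} (Weak quasi-decay $\Rightarrow$
Comparison of lattices)}\label{seccomparison}

Fix $\cA$ and $\mu$ as in the theorem, and let $X=\Supp(\mu)\subset\cM\cap\cA$. We
assume that $d=\dim\cA\geq1$, since otherwise $\bB=\bA$. Balls and distances are those
of $\cA$.

\subsection{Covolumes of rational subspaces}

\begin{notation*}
For $1\le k\le n$, let $\cV_k$ be the set of $k$-dimensional rational subspaces of
$\R^n$. For $V\in\cV_k$, let $\bw_V\in\bigwedge^k\R^n$ be the wedge product of a basis
of $V\cap\Z^n$. Thus $\|g\bw_V\|$ is the covolume of $g(V\cap\Z^n)$ in $gV$, for any
$g\in\mathrm{GL}_n(\R)$. Put
\[
f_{\bt,V}(\bA)=\|g_\bt u_\bA\bw_V\|>0.
\]
\end{notation*}

\begin{lemma}\label{lemcovol}\leavevmode
\begin{itemize}
\item[(a)] Each $f_{\bt,V}$ extends to $\cE$ as the Euclidean norm of an affine map.
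\item[(b)] There is $C_0$, independent of $\bt$ and $V$, such that
$f_{\bt,V}(\bA')\le C_0f_{\bt,V}(\bA)$ whenever $\bA,\bA'\in X$ are at distance at
most $2e^{-2|\bt|}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The coordinates of $g_\bt u_\bA\bw_V$ are linear combinations of minors of
$u_\bA$. Expand such a minor along those of the first $M$ columns and last $N$ rows of
$u_\bA$ that occur in it. The result is identically $0$, $\pm1$, or $\pm$ a minor of
$\bA$.

(b) We have $g_\bt u_{\bA'}=hg_\bt u_\bA$ with $h=g_\bt u_{\bA'-\bA}g_\bt^{-1}$. The
entries of a matrix are among its Pl\"ucker coordinates, so those of $\bA'-\bA$ are
$O(e^{-2|\bt|})$. Conjugation by $g_\bt$ multiplies each entry by at most
$e^{2|\bt|}$. Hence $h$ is bounded, and so are its exterior powers.
\end{proof}

For a discrete subgroup $\Gamma\subset\R^n$, let $\lambda_i(\Gamma)$ be the least $r$
such that $\Gamma$ contains $i$ linearly independent vectors of length at most $r$.

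\begin{theorem*}[Minkowski's second theorem; {\cite[Chapter VIII]{Cassels}}]
There is $c=c(n)>0$ such that every discrete subgroup $\Gamma\subset\R^n$ of rank
$k\geq 1$ satisfies
\[
c\,\lambda_1(\Gamma)\cdots\lambda_k(\Gamma)\le\Covol(\Gamma)\le
\lambda_1(\Gamma)\cdots\lambda_k(\Gamma).
\]
\end{theorem*}

\begin{lemma}[A gap isolates a subspace]\label{lemgap}
Let $g,h\in\mathrm{GL}_n(\R)$ and $R\ge1$ satisfy
$\lambda_1(h\Z^n)\ge R^n\lambda_1(g\Z^n)$. Then there are $k$ and $V\in\cV_k$ such
that
\[
\|h\bw_V\|\ge cR\|g\bw_V\|\qquad\text{and}\qquad
\|g\bw_W\|\ge cR\|g\bw_V\|\quad\text{for all }W\in\cV_k\setminus\{V\}.
\]
\end{lemma}

\begin{proof}
Write $\lambda_i=\lambda_i(g\Z^n)$, and choose linearly independent
$\bv_1,\dots,\bv_n\in\Z^n$ with $\|g\bv_i\|=\lambda_i$. Let $k$ be the first index
with $\lambda_{k+1}>R\lambda_k$, or $k=n$ if there is none. Let $V$ be the span of
$\bv_1,\dots,\bv_k$, so that $\|g\bw_V\|\le\lambda_1\cdots\lambda_k$. We have
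$R\lambda_k\le R^k\lambda_1\le\lambda_1(h\Z^n)$, and therefore
\[
\|h\bw_V\|\ge c\,\lambda_1(h\Z^n)^k\ge cR\,\lambda_1\cdots\lambda_k\ge cR\|g\bw_V\|.
\]
Now let $W\in\cV_k\setminus\{V\}$; in particular $k<n$. Any $k$ independent vectors of
$W\cap\Z^n$ include a vector $\bv\notin V$. As $\bv_1,\dots,\bv_k,\bv$ are independent
and $\lambda_k<\lambda_{k+1}$, we have $\|g\bv\|\ge\lambda_{k+1}$. So the successive
minima of $g(W\cap\Z^n)$ are at least $\lambda_1,\dots,\lambda_{k-1},\lambda_{k+1}$
respectively, and
\[
\|g\bw_W\|\ge c\,\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}\ge cR\|g\bw_V\|.\qedhere
\]
\end{proof}

\subsection{Reduction to a covering lemma}
Fix $\gamma>0$. Call $Y\subset X$ a \emph{$\gamma$-piece} if $\mu(Y)>0$, the diameter
of $Y$ is at most $1$, and the estimate \eqref{QD} holds for this $\gamma$ at every
$x\in Y$, with one Borel set $E\supset Y$ and one pair $C,\alpha$. Countably many
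$\gamma$-pieces cover $\mu$-almost all of $X$. Indeed, for each set $E$ of Definition
\ref{defQD} and each $l\in\N$, take the points of $E\cap X$ at which $C=l$ and
$\alpha=1/l$ work. Cut this set into countably many parts of diameter at most $1$, and
discard the null parts.

Given a $\gamma$-piece $Y$, fix $y_0\in Y$ and put $D_0=B(y_0,1)\supset Y$. Then
\begin{equation}\label{span}
\text{the affine span of $D_0\cap X$ is $\cA$.}
\end{equation}
For if $D_0\cap X$ lay in a hyperplane $\cL$, then \eqref{QD} would give
$\mu(Y)\le C\beta^\alpha\mu(D_0)$ for all $0<\beta\le1$, contradicting $\mu(Y)>0$.

The following lemma involves no lattices, and its bound does not depend on the size of
the family of functions.

\begin{lemma}[Isolated small values are rare]\label{lemcover}
Let $Y$ be a $\gamma$-piece, and let $(f_V)_{V\in\cV}$ be any family of functions on
$\cA$, each the Euclidean norm of an affine map. Let $J\ge1$ be an integer, and let
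$K\ge2^{\gamma J}$. Let $Z$ be the set of $x\in Y$ for which some $V\in\cV$ satisfies
\begin{itemize}
\item[(i)] $Kf_V(x)<f_W(x)$ for all $W\in\cV\setminus\{V\}$;
\item[(ii)] $Kf_V(x)<\|f_V\|_{\mu,D_0}$;
\item[(iii)] $Kf_V(x)\ge\|f_V\|_{\mu,B(x,2^{1-J})}$.
\end{itemize}
Then $\mu(Z)\lesssim JK^{-\alpha}$, with an implied constant independent of $J$, $K$,
and the family.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmcomparison} assuming Lemma \ref{lemcover}]
Fix $\epsilon>0$, let $\gamma=\epsilon/3$, and let $Y$ be a $\gamma$-piece. For
$\bt\in\Z^n\setminus\{\zero\}$ put
\[
J_\bt=3|\bt|,\qquad K_\bt=e^{\epsilon|\bt|}\ge2^{\gamma J_\bt}.
\]
For $1\le k\le n$, let $Z_{\bt,k}$ be the set $Z$ of Lemma \ref{lemcover} for these
parameters and the family $(f_{\bt,V})_{V\in\cV_k}$, which is admissible by Lemma
\ref{lemcovol}(a). Then
\[
\sum_{\bt,k}\mu(Z_{\bt,k})\lesssim\sum_{\bt\in\Z^n}|\bt|e^{-\alpha\epsilon|\bt|}<\infty.
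\]
By the Borel--Cantelli lemma, $\mu$-a.e.\ $\bA\in Y$ belongs to only finitely many of
the sets $Z_{\bt,k}$. Fix such an $\bA$, and any $\bB\in\cM\cap\cA$. By \eqref{span},
$\bB$ is an affine combination of points of $D_0\cap X$. So by Lemma
\ref{lemcovol}(a) there is $C_\bB\ge1$ with
\begin{equation}\label{CB}
f_{\bt,V}(\bB)\le C_\bB\|f_{\bt,V}\|_{\mu,D_0}\qquad\text{for all $\bt$ and $V$.}
\end{equation}

Suppose that $\bt\in\Z^n\setminus\{\zero\}$ is so large that $K_\bt\ge C_0$ and
$cK_\bt>C_\bB$, and that
\begin{equation}\label{bad}
\lambda_1(g_\bt u_\bB\Z^n)\ge K_\bt^{2n}\lambda_1(g_\bt u_\bA\Z^n).
\end{equation}
Apply Lemma \ref{lemgap} with $g=g_\bt u_\bA$, $h=g_\bt u_\bB$, and $R=K_\bt^2$,
noting that $cR>C_\bB K_\bt\geq K_\bt$. The resulting $V\in\cV_k$ satisfies (i) at
$x=\bA$ by the second inequality of that lemma. It satisfies (ii) by the first
inequality and \eqref{CB}. It satisfies (iii) by Lemma \ref{lemcovol}(b), because
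$2^{1-J_\bt}\le2e^{-2|\bt|}$. Thus $\bA\in Z_{\bt,k}$.

It follows that \eqref{bad} holds for only finitely many $\bt\in\Z^n$, and hence
\[
\lambda_1(g_\bt u_\bB\Z^n)\lesssim e^{2n\epsilon|\bt|}\lambda_1(g_\bt u_\bA\Z^n)
\]
for all $\bt\in\Z^n$. This extends to all $\bt\in\R^n$, since rounding $\bt$ changes
each side by a bounded factor. The nullset we discarded does not depend on $\bB$. To
finish, let $Y$ run through countably many pieces covering almost all of $X$, and let
$\epsilon$ run through a sequence tending to $0$.
\end{proof}

\subsection{Proof of Lemma \ref{lemcover}}
For a ball $D$ centered in $Y$ and for $V\in\cV$, put
\[
S(D,V)=\{x\in D\cap Y:Kf_V(x)<\|f_V\|_{\mu,D}\}.
\]

\begin{claim}\label{claimsublevel}
If $D$ has radius $\rho\in[2^{-J},1]$, then $\mu(S(D,V))\le CK^{-\alpha}\mu(D)$.
\end{claim}

\begin{subproof}
Write $f_V=\|F\|$ with $F$ affine. We may assume that $\|f_V\|_{\mu,D}>0$. This
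supremum is attained at some $y\in D\cap X$. The real affine function
$\ell(x)=F(x)\cdot F(y)/\|F(y)\|$ satisfies $|\ell|\le f_V$ and
$\|\ell\|_{\mu,D}=\|f_V\|_{\mu,D}$. Hence $K|\ell|<\|\ell\|_{\mu,D}$ on $S(D,V)$. If
$\ell$ is constant, then $S(D,V)$ is empty. Otherwise $|\ell|$ is a positive multiple
of $d_\cL$, where $\cL=\ell^{-1}(0)$, and \eqref{QD} applies with
$\beta=1/K\le2^{-\gamma J}\le\rho^\gamma$.
\end{subproof}

Let $\cD_0=\{D_0\}$. For $1\le j\le J$, let $\cD_j$ consist of the balls of radius
$2^{-j}$ centered at the points of a maximal $2^{-j}$-separated subset of $Y$. Each
$\cD_j$ covers $Y$, and all these balls lie in $B(y_0,2)$. By comparing volumes, no
point lies in more than $7^d$ balls of $\cD_j$, and no ball of $\cD_{j-1}$ meets more
than $7^d$ balls of $\cD_j$.

Call $V$ the \emph{minimizer} of a ball $D$ if $\|f_V\|_{\mu,D}<\|f_W\|_{\mu,D}$ for
all $W\ne V$. A ball has at most one minimizer, which we denote by $V(D)$ when it
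exists.

\begin{claim}\label{claimcover}
Every $x\in Z$ belongs to $S(D,V(D'))$ for some $1\le j\le J$, some $D\in\cD_{j-1}$,
and some $D'\in\cD_j$ that meets $D$ and has a minimizer.
\end{claim}

\begin{subproof}
Let $V$ satisfy (i)--(iii) at $x$, and for each $j$ choose a ball $D_j\in\cD_j$
containing $x$. The inequality $\|f_V\|_{\mu,D_j}\le Kf_V(x)$ fails for $j=0$ by (ii).
It holds for $j=J$ by (iii), since $D_J\subset B(x,2^{1-J})$. Let $j\geq1$ be the
first index for which it holds. Its failure at $j-1$ says that $x\in S(D_{j-1},V)$.
Since $x\in D_j\cap X$, condition (i) gives
\[
\|f_V\|_{\mu,D_j}\le Kf_V(x)<f_W(x)\le\|f_W\|_{\mu,D_j}\qquad\text{for all }W\ne V.
\]
Therefore $V=V(D_j)$.
\end{subproof}

By Claims \ref{claimsublevel} and \ref{claimcover},
\[
\mu(Z)\le\sum_{j=1}^J\ \sum_{D\in\cD_{j-1}}7^d\,CK^{-\alpha}\mu(D)
\le7^{2d}C\,\mu\big(B(y_0,2)\big)\,JK^{-\alpha}.
\]
This proves Lemma \ref{lemcover}, and with it Theorems \ref{thmcomparison} and
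\ref{thmmain}.\qed

\end{document}
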